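\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{assumption}[equation]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Coord}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Sigt}{\widetilde{\Sigma}}
\newcommand{\Ft}{\widetilde{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[First eigenspaces and planar orbit spaces]{On First Eigenspaces for Minimal Hypersurfaces with a Planar Orbit Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

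\begin{abstract}
Let $\Sigma$ be a free boundary minimal surface embedded in the unit ball $\B^3$. Suppose a plane of symmetry cuts $\Sigma$ into halves of genus zero, each meeting $\partial\B^3$ along only one of its boundary circles. We show that the coordinate functions span the first Steklov eigenspace of $\Sigma$, and deduce that $\Sigma$ has area less than $2\pi$. No further symmetry is needed, and the genus and number of boundary components of $\Sigma$ are arbitrary. The eigenspace theorem extends to $O(n-1)$-invariant hypersurfaces of $\B^{n+1}$. We also prove Yau's first eigenvalue conjecture, with the corresponding description of the eigenspace, for $O(n-1)$-invariant minimal hypersurfaces embedded in $\Sph^{n+1}$ whose orbit space has genus zero.
\end{abstract}
\maketitle

\section{Introduction}

The coordinate functions on a free boundary minimal hypersurface $\Sigma$ of the unit ball are Steklov eigenfunctions with eigenvalue $1$. Fraser-Li \cite{FL} proved that the first nonzero eigenvalue satisfies $\sigma_1\geq\frac12$ when $\Sigma$ is embedded, and predicted that $\sigma_1=1$. Kusner-McGrath sharpened this prediction to a statement about the first eigenspace $\Ecal_{\sigma_1}$ and the span $\Coord$ of the coordinate functions:

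\begin{conjecture}[\cite{FL,KM}]
\label{Cball}
Every properly embedded free boundary minimal hypersurface of $\B^{n+1}$ has $\Ecal_{\sigma_1}=\Coord$.
\end{conjecture}

In genus zero the problem has recently been settled. Kusner-McGrath \cite{KM} treated antipodally symmetric annuli, and Seo \cite{Seo} treated other symmetry classes. Parise-Zhu \cite{PZ} then proved Conjecture \ref{Cball} for all annuli in $\B^3$, which by Fraser-Schoen \cite{FS} gives the uniqueness of the critical catenoid. Independently, Chodosh-Gianocca \cite{CG} proved that $\sigma_1=1$ for every embedded free boundary minimal surface of genus zero in $\B^3$.

In positive genus, the general criteria we know of are those of McGrath \cite{McG} and Kusner-McGrath \cite[Theorem 5.2]{KM}. The latter requires the quotient by a symmetry group to be a polygon with an irreducible labeling of its edges. This condition cannot be met with a single reflection. We show that one reflection suffices for a class containing surfaces of every topological type, and we allow the quotient to have any number of holes:

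\begin{theorem}
\label{Tmain}
Let $\Sigma\subset\B^3$ be an embedded free boundary minimal surface, symmetric in a plane through the origin, and let $\Sigma_0$ be its intersection with a closed half-space bounded by that plane. If $\Sigma_0$ has genus zero and $\Sigma_0\cap\partial\B^3$ lies in one component of $\partial\Sigma_0$, then $\sigma_1=1$ and $\Ecal_{\sigma_1}=\Coord$.
\end{theorem}

Surfaces with such an involution are the \emph{basic reflection surfaces} studied by Karpukhin-Kusner-McGrath-Stern \cite{KKMS}. Those authors maximized $\sigma_1$ among symmetric metrics to realize every compact orientable surface with boundary as an embedded free boundary minimal surface of area less than $2\pi$. Their examples have $\sigma_1=1$ by construction. Theorem \ref{Tmain} goes in the other direction: it applies to every embedded surface of this kind, however it was obtained.

Conjecture \ref{Cball} has an older counterpart for the first Laplace eigenspace $\Ecal_{\lambda_1}$. It is due to Yau \cite{Yau} for the eigenvalue, and is recorded in \cite[Conjecture 4]{KM} for the eigenspace:

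\begin{conjecture}
\label{Csph}
Every closed embedded minimal hypersurface of $\Sph^{n+1}$ has $\lambda_1=n$ and $\Ecal_{\lambda_1}=\Coord$.
\end{conjecture}

Choi-Wang \cite{CW} proved that $\lambda_1\geq n/2$. For surfaces with a suitable reflection group and a polygonal fundamental domain, see Choe-Soret \cite{CS} and \cite[Theorem 5.4]{KM}.

\subsection*{Overview of the results}
Theorem \ref{Tmain} is the case $n=2$ of Theorem \ref{Tball}, which concerns hypersurfaces of $\B^{n+1}$ invariant under $O(n-1)$. Theorem \ref{Tsph} is its analog in $\Sph^{n+1}$. Among the consequences are the following.
\begin{itemize}
\item Every surface as in Theorem \ref{Tmain} has area less than $2\pi$.
\item Conjecture \ref{Cball} holds for every genus one surface in $\B^3$ with connected boundary and a plane of symmetry.
\item Conjecture \ref{Csph} holds for every genus $\gamma$ surface in $\Sph^3$ which is symmetric in a great sphere and meets it in $\gamma+1$ circles. Every such surface has area less than $8\pi$.
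\end{itemize}
We do not prove either conjecture in full. Remark \ref{Rlimits} explains where the argument stops.

\subsection*{Overview of the methods}
As in \cite{CS,McG,KM}, Courant's theorem reduces the problem to invariant eigenfunctions. We transplant these to $\Sph^2$, where the relevant quadratic form becomes the form of a nonnegative divergence-free tensor. Such a form is a mixed volume, so Minkowski's inequality shows that it has index at most one.

Writing the quadratic form in terms of a radial factor and a divergence-free tensor is the method of Chodosh-Gianocca. We know their work only through the accounts in \cite{PZ,CO}, and we claim no novelty for this representation or for Proposition \ref{Pmink}. The case $n=2$ of Theorem \ref{Tsph} is a close analog of their theorem and may overlap with their paper; for tori see also \cite{PZ}. The discrete version of the link with convex bodies goes back to Maxwell and Cremona, and appears in spectral form in work of Lov\'asz \cite{Lo} and Izmestiev \cite{Iz}.

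For a surface of positive genus in $\B^3$ that method does not apply as it stands. Radial projection is not injective, and only two coordinate functions are invariant under the reflection. We therefore use the constant function as a third coordinate. It fails the boundary condition, so the resulting tensor has a divergence along the image of $\partial\Sigma$. We cancel this divergence by adding a tension along the meridians which run from that image to the south pole. With the right extension of a test function, these meridians supply exactly the missing part of the Steklov boundary term. The construction requires that the meridians avoid the image of the surface. This follows from a graph property for the union of $\Sigma$ and the exterior cone over $\partial\Sigma$, which we derive from the two-piece property.

\section{Eigenfunctions and Orbit Spaces}
\label{Sorbit}

Let $n\geq2$, and let $\Sigma^n$ be a smooth, compact, connected, embedded minimal hypersurface in one of two settings:
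\begin{enumerate}
\item[(B)] $\Sigma\subset\B^{n+1}\subset\R^2\times\R^{n-1}$, with $\partial\Sigma=\Sigma\cap\partial\B^{n+1}$, and $\Sigma$ meets $\partial\B^{n+1}$ orthogonally;
\item[(S)] $\Sigma\subset\Sph^{n+1}\subset\R^3\times\R^{n-1}$, and $\Sigma$ is closed.
\end{enumerate}
In both settings we write points as $(x,y)$ with $y\in\R^{n-1}$. Both conjectures are classical for totally geodesic $\Sigma$. We exclude that case throughout Sections \ref{Sorbit} and \ref{Sproj}, so no nonzero linear function vanishes identically on $\Sigma$.

Put $\mu=0$ in (B) and $\mu=n$ in (S), and let $\eta$ be the outward unit conormal. Each $\varphi\in\Coord$ satisfies $\Delta\varphi+\mu\varphi=0$ on $\Sigma$ and $\partial_\eta\varphi=\varphi$ on $\partial\Sigma$. The associated quadratic form is
\[
Q(u)=\int_\Sigma\big(|\nabla u|^2-\mu u^2\big)-\int_{\partial\Sigma}u^2 .
\]
An \emph{eigenfunction} is a nonconstant Steklov eigenfunction in (B), and a nonconstant Laplace eigenfunction in (S). We write $\Ecal$ for the first eigenspace. Orthogonality refers to $L^2(\partial\Sigma)$ in (B) and to $L^2(\Sigma)$ in (S). The \emph{index} of a quadratic form is the supremum of the dimensions of subspaces on which it is negative definite.

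We say that an eigenfunction $u$ has \emph{two nodal domains} if $\{u>0\}$ and $\{u<0\}$ are both connected. We use two known sources of such functions.

\begin{theorem}
\label{Tnodal}
The following have two nodal domains:
\begin{enumerate}[label=\emph{(\roman*)}]
\item each nonzero element of $\Ecal$;
\item each nonzero element of $\Coord$.
\end{enumerate}
\end{theorem}

Item (i) is Courant's theorem; see \cite{KS} for the Steklov problem. Item (ii) is the two-piece property. In (B) it is due to Lima-Menezes \cite{LM1,LM2}. In (S) it is due to Ros \cite{Ros} for $n=2$; see Naff-Zhu \cite{NZ} for higher dimensions.

\subsection*{Reduction to invariant functions}
From now on $\Sigma$ is invariant under $G=O(n-1)$, acting on $y$. When $n=2$, the group $G$ is generated by one reflection. The next lemma is a form of \cite[Corollary 3.2]{KM}.

\begin{lemma}
\label{Linv}
If $u\in\Ecal$ is orthogonal to $\Coord$, then $u$ is $G$-invariant.
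\end{lemma}
\begin{proof}
Let $\rho\in G$ be the reflection in a hyperplane $\{\ell=0\}$. The function $w=u-u\circ\rho$ lies in $\Ecal$, is orthogonal to $\Coord$, and vanishes where $\ell=0$. If $w\neq0$, the connected set $\{w>0\}$ lies on one side of the hyperplane, and its mirror image $\{w<0\}$ lies on the other. Then $w\ell$ does not change sign and vanishes only where $w$ does, so $w$ is not orthogonal to $\ell$. Hence $w=0$. Since reflections generate $G$, the lemma follows.
\end{proof}

\subsection*{The orbit space}
Fix a unit vector $e\in\R^{n-1}$, and define
\[
\Sigma_0=\Sigma\cap\{y=te:\ t\geq0\},\qquad F=\Sigma\cap\{y=0\},\qquad S=\Sigma_0\cap\partial\Sigma .
\]
Each orbit in $\Sigma$ meets $\Sigma_0$ once, so $\Sigma_0$ is homeomorphic to $\Sigma/G$ and is connected.

Let $\nu$ be a unit normal of $\Sigma$. On $\Sigma_0\setminus F$ it is orthogonal to the orbits, so it is tangent to the slice $\{y\in\R e\}$. On $F$ the normal line is $G$-invariant, so $\nu$ is tangent to $\{y=0\}$, unless $n=2$ and $\nu=\pm e$. In that exceptional case $\Sigma$ would locally be a graph over the mirror and equal to its own reflection. It would then be totally geodesic, which we have excluded.

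By transversality, $F$ is a compact embedded $1$-manifold, and $\Sigma_0$ is a compact surface with boundary $F\cup S$ and corners at $F\cap S$. In (B), the curve $F$ meets the unit circle of $\R^2$ orthogonally at these corners. On $\Sigma_0\setminus F$, the Laplacian of $\Sigma$ acts on invariant functions as the elliptic operator $t^{2-n}\dv_{\Sigma_0}(t^{n-2}\nabla\,\cdot\,)$.

\begin{assumption}
\label{A}
The hypersurface $\Sigma$ is $G$-invariant, and:
\begin{enumerate}[label=(\alph*)]
\item $\Sigma_0$ has genus zero;
\item in setting (B), $S$ is contained in a single component $C$ of $\partial\Sigma_0$.
\end{enumerate}
\end{assumption}

\subsection*{Critical points of invariant eigenfunctions}
The following argument is of the type used to bound multiplicities on planar surfaces; compare \cite[Theorem 2.3]{FS} and \cite{KKMS}. In setting (B) it excludes critical points at every level, and not only on the nodal set.

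\begin{lemma}
\label{Lcrit}
Suppose Assumption \ref{A} holds. Let $u$ be a $G$-invariant eigenfunction with two nodal domains, regarded as a function on $\Sigma_0$, and let $p\in\Sigma_0\setminus F$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item In setting \emph{(B)}, $du_p\neq0$.
\item In setting \emph{(S)}, $u(p)$ and $du_p$ do not both vanish.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $du_p=0$, and put $c=u(p)$. In (S), suppose also that $c=0$. After changing the sign of $u$ we may assume $c\geq0$. If $p\in S$, the Steklov condition forces $c=0$.

We first check that $\{u<c\}$ is connected. This is the hypothesis if $c=0$. If $c>0$, we are in (B), and $u$ attains its minimum over each component of $\{u<c\}\subset\Sigma$. By the maximum principle and the Hopf lemma, this happens at a point $q\in\partial\Sigma$ with $\partial_\eta u(q)<0$. The Steklov condition gives $u(q)<0$. Thus every component meets the connected set $\{u<0\}$, as required. It follows that the set $W$ of interior points of $\Sigma_0$ at which $u<c$ is connected too.

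By unique continuation \cite{HW}, $u-c$ vanishes to finite order $m\geq2$ at $p$. (If $p\in S$, first multiply $u$ by a positive function to obtain a Neumann condition, and reflect.) In normal coordinates its leading Taylor polynomial is harmonic. If $p\in S$, this polynomial also satisfies the Neumann condition, so it is a multiple of $\varrho^m\cos m\theta$ on the half-plane $0\leq\theta\leq\pi$. We can therefore choose short segments $\alpha_i$ issuing from $p$ into the interior of $\Sigma_0$ as follows.
\begin{itemize}
\item If $p\notin S$, there are four in cyclic order, and $u-c$ has signs $-,+,-,+$ on them.
\item If $p\in S$, there are three in order, and $u$ has signs $-,+,-$ on them, after replacing $u$ by $-u$ if necessary.
\end{itemize}
Since $W$ is connected, initial parts of $\alpha_1$ and $\alpha_3$ extend to a Jordan curve $\Gamma\subset W\cup\{p\}$. By Assumption \ref{A}(a), we may regard $\Sigma_0$ as a subset of a two-sphere, which $\Gamma$ divides into two sides.

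In (S), the segments $\alpha_2$ and $\alpha_4$ lie on opposite sides of $\Gamma$. This contradicts the connectedness of $\{u>0\}$.

In (B), the connected set $C\setminus\{p\}$ misses $\Gamma$, so it lies on one side. Some segment on which $u>c$ lies on the other side. Indeed, if $p\notin S$, then $\Gamma$ separates $\alpha_2$ from $\alpha_4$, and if $p\in S$, then $\Gamma$ separates $\alpha_2$ from $C\setminus\{p\}$. Hence a component of $\{u>c\}\subset\Sigma_0$ is disjoint from $C$, and so from $S$. On its preimage in $\Sigma$ the harmonic function $u$ attains an interior maximum, which is impossible.
\end{proof}

\section{Divergence-Free Tensors on the Two-Sphere}
\label{Stensor}

Let $g$ be the round metric on $\Sph^2$, and let $T$ be an integrable field of nonnegative symmetric $2$-tensors. We call $T$ \emph{divergence-free} if $\int_{\Sph^2}\langle T,\nabla Z\rangle=0$ for every smooth tangent vector field $Z$. Define
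\[
q_T(v)=\int_{\Sph^2}\big(T(\nabla v,\nabla v)-v^2\tr T\big).
\]
We will use Minkowski's quadratic inequality \cite[Theorem 7.2.1]{Sch}: for convex bodies $L,M\subset\R^3$, the mixed volumes satisfy
\begin{equation}
\label{Emink}
V(L,M,M)^2\geq V(L,L,M)\,V(M,M,M).
\end{equation}

\begin{prop}
\label{Pmink}
If $T$ is nonnegative and divergence-free, then $q_T$ has index at most one on the Lipschitz functions on $\Sph^2$.
\end{prop}
\begin{proof}
Suppose first that $T$ is smooth and positive definite. Then so is $A=(\tr T)g-T$, and $T=(\tr A)g-A$. In two dimensions, the equation $\dv T=0$ is the Codazzi equation for $A$. Together with the symmetry of $A$, it says that $A$, viewed as an $\R^3$-valued one-form, is closed. Write $A=dY$ and $h(p)=\langle Y(p),p\rangle$. Then $Y=\nabla h+hp$ and $A=\nabla^2h+hg$. As $A>0$, the function $h$ is the support function of a convex body of positive volume.

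Extend the mixed volume trilinearly from support functions to smooth functions. Its integral formula gives
\[
V(v,v,h)=\frac16\int_{\Sph^2}v\,\langle T,\nabla^2v+vg\rangle=-\frac16\,q_T(v).
\]
If $v$ is smooth, then $v+ch$ is a support function for large $c$. The difference of the two sides of \eqref{Emink} is unchanged when a multiple of $h$ is added to the support function of $L$. Hence
\[
V(v,h,h)^2\geq V(v,v,h)\,V(h,h,h),\qquad V(h,h,h)>0 .
\]
Thus $q_T\geq0$ on the hyperplane $\{V(v,h,h)=0\}$, so $q_T$ has index at most one on smooth functions. By density the same holds on $H^1(\Sph^2)$.

In general, let $\chi_\varepsilon\geq0$ be a smooth approximate identity on $SO(3)$, and set
\[
T_\varepsilon=\varepsilon g+\int_{SO(3)}\chi_\varepsilon(R)\,R_*T\,dR .
\]
These tensors are smooth, positive definite and divergence-free, and $T_\varepsilon\to T$ in $L^1$. If $q_T$ were negative definite on a plane of Lipschitz functions, then so would $q_{T_\varepsilon}$ be for small $\varepsilon$. This contradicts the first case.
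\end{proof}

Our test functions will be defined only on part of $\Sph^2$, and need not be Lipschitz near its edge. The next statement allows for this.

\begin{corollary}
\label{Cmink}
Let $T$ be as in Proposition \ref{Pmink}. Let $E\subset K\subset\Sph^2$ be compact sets such that $D=K\setminus E$ is open and $T=0$ almost everywhere outside $D$. Let $\Wcal$ be the space of continuous functions $v$ on $K$ which are Lipschitz on $E$, are locally Lipschitz on $D$, and satisfy $\int_DT(\nabla v,\nabla v)<\infty$. Then $q_T$ has index at most one on $\Wcal$.
\end{corollary}
\begin{proof}
Given $v\in\Wcal$, extend $v|_E$ to a Lipschitz function $w$ on $\Sph^2$. For $\delta>0$ let $\psi_\delta(s)=\operatorname{sgn}(s)\max(|s|-\delta,0)$. The function $\psi_\delta(v-w)$ has compact support in $D$. Extending it by zero, we obtain a Lipschitz function $v_\delta=w+\psi_\delta(v-w)$ on $\Sph^2$. On $D$ we have $|v-v_\delta|\leq\delta$ and, almost everywhere,
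\[
\nabla(v-v_\delta)=\mathbf 1_{\{0<|v-w|\leq\delta\}}\nabla(v-w).
\]
By dominated convergence, $v_\delta\to v$ in the seminorm whose square is $\int_D(T(\nabla v,\nabla v)+v^2\tr T)$. The form $q_T$ is continuous in this seminorm. Approximating a basis of a negative plane in $\Wcal$ would therefore contradict Proposition \ref{Pmink}.
\end{proof}

\section{On Projections of the Orbit Space}
\label{Sproj}

Assumption \ref{A} is in force throughout this section.

\subsection*{The graph property}
In setting (B), adjoin to $\Sigma$ the exterior cone over its boundary:
\[
\Sigt=\Sigma\cup\{\lambda p:\ p\in\partial\Sigma,\ \lambda\geq1\}.
\]
By the free boundary condition, $\Sigt$ is a properly embedded $C^1$ hypersurface of $\R^{n+1}$ without boundary. Its normal is constant along each added ray. Define $\Sigt_0$ and $\Ft$ from $\Sigt$ in the same way that $\Sigma_0$ and $F$ were defined from $\Sigma$.

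The next lemma is in the spirit of the radial graph property in \cite[Proposition 8.1]{FS} and \cite[Corollary 4.2]{KM}.

\begin{lemma}
\label{Lgraph}
\phantom{a}
\begin{enumerate}[label=\emph{(\roman*)}]
\item In setting \emph{(B)}, the map $x:\Sigt_0\to\R^2$ is injective, and is a local $C^1$ diffeomorphism on $\Sigt_0\setminus\Ft$. Moreover, $x\neq0$ on $\partial\Sigma$, and $\omega=x/|x|:S\to\Sph^1$ is injective and is a local diffeomorphism on $S\setminus F$.
\item In setting \emph{(S)}, $x\neq0$ on $\Sigma$. The map $x/|x|:\Sigma_0\to\Sph^2$ is injective, and is a local diffeomorphism on $\Sigma_0\setminus F$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem \ref{Tnodal}(ii), Lemma \ref{Lcrit} applies to $\langle a,x\rangle$ for each vector $a\neq0$.

In (B), it follows that $dx:T_p\Sigma_0\to\R^2$ is invertible at every $p\in\Sigma_0\setminus F$, including the points of $S\setminus F$. Equivalently, $\langle\nu,e\rangle\neq0$ there. The same then holds on the connected set $\Sigt_0\setminus\Ft$, where $\langle\nu,e\rangle$ must have constant sign.

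The hypersurface $\Sigt$ separates $\R^{n+1}$, with $\nu$ pointing into one of the two regions. Each open half-line $\{(x_0,te):t>0\}$ meets $\Sigt$ transversally, and $\langle\nu,e\rangle$ would have opposite signs at two consecutive intersections. So there is at most one intersection. Thus $x$ is injective and open on $\Sigt_0\setminus\Ft$. It is also injective on $\Ft\subset\R^2\times\{0\}$. Suppose $x(p)=x(q)$ with $p\notin\Ft$ and $q\in\Ft$. By openness, points of $\Sigt_0\setminus\Ft$ near $q$ would have the same images as points near $p$, a contradiction. Hence $x$ is injective on $\Sigt_0$.

Along $S\setminus F$, the vectors $\partial_\eta x=x$ and $\partial_sx$ are independent, where $s$ is arclength on $S$. So $x\neq0$ and $\partial_s\omega\neq0$ there, while $|x|=1$ on $S\cap F$. If two points of $S$ had the same value of $\omega$, the rays through them would have overlapping images under $x$. This proves (i).

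In (S), Lemma \ref{Lcrit} shows that $x$ and its derivatives in two independent directions form a basis of $\R^3$ at each point of $\Sigma_0\setminus F$. On $F$ we have $|x|=1$. Hence $x\neq0$, and $x/|x|$ is a local diffeomorphism off $F$. The latter means that $\Sigma$ is transverse to the arcs
\[
\{(z\cos\theta,\,e\sin\theta):\ 0<\theta<\pi/2\},\qquad z\in\Sph^2 .
\]
Since $\Sigma$ separates $\Sph^{n+1}$, the argument for (i) applies with these arcs in place of the half-lines.
\end{proof}

\subsection*{Transplanting the quadratic form}

\begin{prop}
\label{Pindex}
The form $Q$ has index at most one on the smooth $G$-invariant functions on $\Sigma$.
\end{prop}
\begin{proof}
Define $\Xi:\Sigma\to\R^3\setminus\{0\}$ by $\Xi=(x,1)$ in (B) and by $\Xi=x$ in (S). Write $\Xi=r\xi$, with $r>0$ and $\xi:\Sigma\to\Sph^2$. In both settings $\Delta\Xi+\mu\Xi=0$. Splitting this equation into its components along $\xi$ and orthogonal to $\xi$ gives
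\begin{equation}
\label{Epolar}
\Delta r+\mu r=r|\nabla\xi|^2,\qquad \dv(r^2\nabla\xi)=-r^2|\nabla\xi|^2\xi .
\end{equation}
Define a nonnegative tensor $T_\Sigma$ on $\Sph^2$ by
\[
\int_{\Sph^2}\langle T_\Sigma,B\rangle=\int_\Sigma r^2\sum_{i=1}^nB\big(d\xi(e_i),d\xi(e_i)\big)
\]
for continuous $2$-tensors $B$, where $\{e_i\}$ is an orthonormal frame on $\Sigma$. By Lemma \ref{Lgraph}, $\xi$ is a submersion off the null set $F$. So $T_\Sigma$ is an integrable tensor field, and not merely a measure.

Let $Z$ be a smooth tangent vector field on $\Sph^2$. Since $Z\circ\xi$ is orthogonal to $\xi$, the second equation in \eqref{Epolar} gives
\begin{equation}
\label{Ediv}
\int_{\Sph^2}\langle T_\Sigma,\nabla Z\rangle
=\int_\Sigma r^2\langle\nabla\xi,\nabla(Z\circ\xi)\rangle
=\int_{\partial\Sigma}r^2\langle\partial_\eta\xi,Z\circ\xi\rangle .
\end{equation}
Let $u$ be smooth and $G$-invariant. By Lemma \ref{Lgraph}, there is a unique continuous function $v$ on $\xi(\Sigma_0)$ with $v\circ\xi=u/r$. Put $f=u/r$. Integrating $|\nabla u|^2=r^2|\nabla f|^2+\langle\nabla r,\nabla(rf^2)\rangle$ and using the first equation in \eqref{Epolar}, we find
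\begin{equation}
\label{Eform}
q_{T_\Sigma}(v)=\int_\Sigma r^2\big(|\nabla f|^2-|\nabla\xi|^2f^2\big)
=\int_\Sigma\big(|\nabla u|^2-\mu u^2\big)-\int_{\partial\Sigma}\frac{\partial_\eta r}{r}\,u^2 .
\end{equation}

\smallskip
\emph{Setting} (S). There are no boundary terms, so $T_\Sigma$ is divergence-free and $q_{T_\Sigma}(v)=Q(u)$. Take $K=\xi(\Sigma_0)$ and $E=\xi(F)$. By Lemma \ref{Lgraph}, $K\setminus E$ is open and $v$ is smooth on it. Also, $\xi$ embeds $F$ smoothly, so $v$ is Lipschitz on $E$. Thus $u\mapsto v$ is a linear map into $\Wcal$, and Corollary \ref{Cmink} applies.

\smallskip
\emph{Setting} (B). Write points of $\Sph^2$ as $(\omega\sin\phi,\cos\phi)$, with $\omega\in\Sph^1$ and $0\leq\phi\leq\pi$. Let $o$ be the south pole, where $\phi=\pi$. For $p\in\partial\Sigma$, the point $\xi(p)$ has longitude $\omega(p)=x(p)/|x(p)|$ and colatitude $\phi_p$, where $\tan\phi_p=|x(p)|$ and $\sec\phi_p=r(p)$. From $\partial_\eta x=x$ we obtain
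\begin{equation}
\label{Ebdry}
r\,\partial_\eta r=|x|^2,\qquad r^2\partial_\eta\xi=|x|\,\partial_\phi\qquad\text{on }\partial\Sigma .
\end{equation}
Let $\gamma_p$ be the arc $\phi_p\leq\phi\leq\pi$ of the meridian through $\xi(p)$. Define a second nonnegative tensor $T_\partial$ by
\[
\int_{\Sph^2}\langle T_\partial,B\rangle=\int_{\partial\Sigma}|x(p)|\left(\int_{\gamma_p}B(\partial_\phi,\partial_\phi)\,d\phi\right)dp .
\]
It is an integrable tensor field, because $\omega$ is a submersion on $\partial\Sigma\setminus F$. Each $\gamma_p$ is a unit speed geodesic, and its velocity at $o$ is $(-\omega(p),0)$. Therefore
\[
\int_{\Sph^2}\langle T_\partial,\nabla Z\rangle
=-\Big\langle Z(o),\int_{\partial\Sigma}(x,0)\Big\rangle-\int_{\partial\Sigma}|x|\,\langle\partial_\phi,Z\circ\xi\rangle .
\]
The first term vanishes, since $\int_{\partial\Sigma}x=\int_\Sigma\Delta x=0$. By \eqref{Ebdry}, the second cancels \eqref{Ediv}. Hence $T=T_\Sigma+T_\partial$ is divergence-free.

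Now set
\[
K=\xi(\Sigma_0)\cup\bigcup_{p\in S}\gamma_p,\qquad
E=\xi(F)\cup\{o\}\cup\bigcup_{p\in S\cap F}\gamma_p .
\]
The formula defining $\xi$ makes sense on all of $\Sigt$. It maps the ray $\{\lambda p:\lambda\geq1\}$ onto the part of $\gamma_p$ in the open northern hemisphere. By Lemma \ref{Lgraph}(i), the arcs $\gamma_p$ with $p\in S$ meet one another only at $o$, and meet $\xi(\Sigma_0)$ only at their initial points.

The set $D=K\setminus E$ is open. Indeed, its part in the open northern hemisphere is $\xi(\Sigt_0\setminus\Ft)$, and near each of its other points it consists of meridian segments with longitudes in the open set $\omega(S\setminus F)$. The set $E$ has measure zero, so $T=0$ almost everywhere outside $D$.

We may thus extend $v$ from $\xi(\Sigma_0)$ to $K$ by setting
\[
v=\frac{u(p)}{|x(p)|}\,\sin\phi\qquad\text{on }\gamma_p .
\]
At $\phi=\phi_p$ this equals $u(p)/r(p)$, and at $o$ it vanishes, so $v$ is continuous on $K$. On $D$ it is smooth on either side of the curve $\xi(S\setminus F)$, up to that curve, and hence it is locally Lipschitz. The set $E$ consists of $o$ and finitely many embedded $C^1$ curves. These curves meet only at $o$, where they arrive from distinct directions. As $v$ is Lipschitz along each of them, it is Lipschitz on $E$. Its energy with respect to $T$ is finite, by the definitions of $T_\Sigma$ and $T_\partial$. So $u\mapsto v$ is a linear map into $\Wcal$.

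Finally,
\[
q_{T_\partial}(v)=\int_{\partial\Sigma}\frac{u^2}{|x|}\int_{\phi_p}^\pi(\cos^2\phi-\sin^2\phi)\,d\phi\,dp
=-\int_{\partial\Sigma}\frac{u^2}{|x|}\sin\phi_p\cos\phi_p=-\int_{\partial\Sigma}\frac{u^2}{r^2}.
\]
Adding \eqref{Eform}, and using \eqref{Ebdry} and $r^2=1+|x|^2$, we get
\[
q_T(v)=\int_\Sigma|\nabla u|^2-\int_{\partial\Sigma}\frac{|x|^2+1}{r^2}\,u^2=Q(u).
\]
Corollary \ref{Cmink} completes the proof.
\end{proof}

\section{Main Results}

\subsection*{Free boundary minimal hypersurfaces in $\B^{n+1}$}

\begin{theorem}
\label{Tball}
Let $n\geq2$, and let $\Sigma\subset\B^{n+1}\subset\R^2\times\R^{n-1}$ be a compact, connected, properly embedded free boundary minimal hypersurface invariant under $G=O(n-1)$. Suppose that the surface $\Sigma/G$ has genus zero and that $\partial\Sigma/G$ lies in one of its boundary components. Then $\sigma_1=1$ and $\Ecal_{\sigma_1}=\Coord$.
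\end{theorem}
\begin{proof}
We may assume $\Sigma$ is not totally geodesic. Suppose $\sigma_1<1$, and take a nonzero $u\in\Ecal_{\sigma_1}$. Then $u$ is orthogonal to $\Coord$, so it is $G$-invariant by Lemma \ref{Linv}. Since $\int_{\partial\Sigma}u=0$, we have
\[
Q(a+bu)=-a^2|\partial\Sigma|-b^2(1-\sigma_1)\int_{\partial\Sigma}u^2\qquad(a,b\in\R).
\]
This contradicts Proposition \ref{Pindex}. Hence $\sigma_1=1$ and $\Coord\subset\Ecal_{\sigma_1}$.

If the inclusion were strict, Lemma \ref{Linv} would give a nonzero invariant $u\in\Ecal_{\sigma_1}$ orthogonal to $\Coord$. Fix $p\in\Sigma_0\setminus F$. The span of $u,x_1,x_2$ is three-dimensional, so it contains a nonzero function whose differential on $T_p\Sigma_0$ vanishes. That function has two nodal domains by Theorem \ref{Tnodal}(i), contrary to Lemma \ref{Lcrit}(i).
\end{proof}

Theorem \ref{Tmain} is the case $n=2$.

\subsection*{Minimal hypersurfaces in $\Sph^{n+1}$}

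\begin{theorem}
\label{Tsph}
Let $n\geq2$, and let $\Sigma\subset\Sph^{n+1}\subset\R^3\times\R^{n-1}$ be a closed, connected, embedded minimal hypersurface invariant under $G=O(n-1)$. If the surface $\Sigma/G$ has genus zero, then $\lambda_1=n$ and $\Ecal_{\lambda_1}=\Coord$.
\end{theorem}
\begin{proof}
Again assume $\Sigma$ is not totally geodesic. If $\lambda_1<n$, a first eigenfunction $u$ is invariant by Lemma \ref{Linv}, and $Q$ is negative definite on the span of $1$ and $u$. This contradicts Proposition \ref{Pindex}, so $\lambda_1=n$.

A nonzero $u\in\Ecal_{\lambda_1}$ orthogonal to $\Coord$ would be invariant. The four-dimensional span of $u,x_1,x_2,x_3$ would then contain a nonzero function vanishing, together with its differential, at a given point of $\Sigma_0\setminus F$. This contradicts Theorem \ref{Tnodal}(i) and Lemma \ref{Lcrit}(ii).
\end{proof}

\section{Applications}

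In this section $n=2$, so $G$ is generated by one reflection.

\subsection*{Area bounds}
The following bounds were obtained in \cite{KKMS} for the surfaces constructed there. Once the first eigenvalue is known, the balancing argument of Weinstock \cite{We} and Hersch \cite{He} gives them for all embedded surfaces in the same classes.

\begin{corollary}
\label{Carea}
A surface as in Theorem \ref{Tmain} has area less than $2\pi$. A surface in $\Sph^3$ as in Theorem \ref{Tsph} has area less than $8\pi$.
\end{corollary}
\begin{proof}
We may assume $\Sigma$ is not totally geodesic. Then $F\neq\emptyset$, because $\Sigma$ is connected.

In the ball, fill each component of $\partial\Sigma_0$ other than $C$ with a disk, and uniformize. This gives a continuous injection $\Phi$ of $\Sigma_0$ into the closed unit disk, conformal in the interior, which takes $C$ to the unit circle. After composing with an automorphism of the disk, we may assume $\int_S\Phi=0$. Extend $\Phi$ evenly to $\Sigma$. The identity $\Delta(|x|^2+|y|^2)=4$ gives $|\partial\Sigma|=2|\Sigma|$. Since $\sigma_1=1$,
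\[
2|\Sigma|=\int_{\partial\Sigma}|\Phi|^2\leq\int_\Sigma|\nabla\Phi|^2=4|\Phi(\Sigma_0)|\leq4\pi .
\]
If equality held, the components of $\Phi$ would be eigenfunctions, hence smooth on $\Sigma$. Being even and conformal, $\Phi$ would have zero differential along $F$, and so would be constant. Thus the inequality is strict.

In the sphere, fill all components of $\partial\Sigma_0$ with disks. This gives a conformal embedding $\Phi:\Sigma_0\to\Sph^2$ which omits an open set. After a M\"obius transformation, $\int_{\Sigma_0}\Phi=0$. Extending evenly and using $\lambda_1=2$, we obtain
\[
2|\Sigma|\leq\int_\Sigma|\nabla\Phi|^2=4|\Phi(\Sigma_0)|<16\pi.\qedhere
\]
\end{proof}

\subsection*{Surfaces for which the hypotheses are automatic}

\begin{corollary}
Let $\Sigma\subset\B^3$ be an embedded free boundary minimal surface of genus one which is symmetric in a plane through the origin. Suppose $\partial\Sigma$ is connected, or has two components which the reflection exchanges. Then $\Ecal_{\sigma_1}=\Coord$ and $|\Sigma|<2\pi$.
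\end{corollary}
\begin{proof}
If $\Sigma_0$ had a handle, its mirror image would have another, and $\Sigma$ would have genus at least two. So $\Sigma_0$ has genus zero. In either case $S\cong\partial\Sigma/G$ is connected, so Theorem \ref{Tmain} and Corollary \ref{Carea} apply.
\end{proof}

\begin{corollary}
Let $\Sigma\subset\Sph^3$ be a closed embedded minimal surface of genus $\gamma$ which is symmetric in a great sphere and meets it in $\gamma+1$ circles. Then $\lambda_1=2$, $\Ecal_{\lambda_1}=\Coord$, and $|\Sigma|<8\pi$.
\end{corollary}
\begin{proof}
Let $\gamma_0$ be the genus of $\Sigma_0$, which has $\gamma+1$ boundary circles. The identity $\chi(\Sigma)=2\chi(\Sigma_0)$ reads $2-2\gamma=2(1-2\gamma_0-\gamma)$. So $\gamma_0=0$, and Theorem \ref{Tsph} and Corollary \ref{Carea} apply.
\end{proof}

\subsection*{Limits of the method}

\begin{remark}
\label{Rlimits}
Proposition \ref{Pmink} controls only functions which descend to $\Sph^2$. Assumption \ref{A} ensures, through Lemma \ref{Lgraph}, that every invariant function does so. If the projection has several sheets, one must also control functions which differ from sheet to sheet, and our argument gives no information about these. For this reason we cannot treat orbit spaces of positive genus, or remove Assumption \ref{A}(b). Our theorems also do not contain \cite[Theorems 5.2 and 5.4]{KM}, which apply to some surfaces of this kind when a larger group acts.
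\end{remark}

\begin{thebibliography}{99}

\bibitem{CO} H.~Chen and B.~Osting, \emph{A spectral zoo of genus-zero free boundary minimal surfaces with many boundary components}, arXiv:2611.31936.

\bibitem{CG} O.~Chodosh and M.~Gianocca, preprint, 2026, as described in \cite{CO,PZ}.

\bibitem{CS} J.~Choe and M.~Soret, \emph{First eigenvalue of symmetric minimal surfaces in $\Sph^3$}, Indiana Univ. Math. J. \textbf{58} (2009).

\bibitem{CW} H.~I.~Choi and A.-N.~Wang, \emph{A first eigenvalue estimate for minimal hypersurfaces}, J. Differential Geom. \textbf{18} (1983).

\bibitem{FL} A.~Fraser and M.~Li, \emph{Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary}, J. Differential Geom. \textbf{96} (2014).

\bibitem{FS} A.~Fraser and R.~Schoen, \emph{Sharp eigenvalue bounds and minimal surfaces in the ball}, Invent. Math. \textbf{203} (2016).

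\bibitem{HW} P.~Hartman and A.~Wintner, \emph{On the local behavior of solutions of non-parabolic partial differential equations}, Amer. J. Math. \textbf{75} (1953).

\bibitem{He} J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris \textbf{270} (1970).

\bibitem{Iz} I.~Izmestiev, \emph{The Colin de Verdi\`ere number and graphs of polytopes}, Israel J. Math. \textbf{178} (2010).

\bibitem{KKMS} M.~Karpukhin, R.~Kusner, P.~McGrath, and D.~Stern, \emph{Embedded minimal surfaces in $\Sph^3$ and $\B^3$ via equivariant eigenvalue optimization}, arXiv:2402.13121.

\bibitem{KM} R.~Kusner and P.~McGrath, \emph{On Steklov eigenspaces for free boundary minimal surfaces in the unit ball}, Amer. J. Math. \textbf{146} (2024); arXiv:2011.06884.

\bibitem{KS} J.~R.~Kuttler and V.~G.~Sigillito, \emph{An inequality for a Stekloff eigenvalue by the method of defect}, Proc. Amer. Math. Soc. \textbf{20} (1969).

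\bibitem{LM1} V.~Lima and A.~Menezes, \emph{A two-piece property for free boundary minimal surfaces in the ball}, Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem{LM2} V.~Lima and A.~Menezes, \emph{A two-piece property for free boundary minimal hypersurfaces in the $(n+1)$-dimensional ball}, Comm. Anal. Geom.

\bibitem{Lo} L.~Lov\'asz, \emph{Steinitz representations of polyhedra and the Colin de Verdi\`ere number}, J. Combin. Theory Ser. B \textbf{82} (2001).

\bibitem{McG} P.~McGrath, \emph{A characterization of the critical catenoid}, Indiana Univ. Math. J. \textbf{67} (2018).

\bibitem{NZ} K.~Naff and J.~J.~Zhu, \emph{Half-space intersection properties for minimal hypersurfaces}, 2024.

\bibitem{PZ} D.~Parise and J.~J.~Zhu, \emph{Uniqueness of free boundary minimal annuli}, arXiv:2609.17512.

\bibitem{Ros} A.~Ros, \emph{A two-piece property for compact minimal surfaces in a three-sphere}, Indiana Univ. Math. J. \textbf{44} (1995).

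\bibitem{Sch} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Seo} D.-H.~Seo, \emph{A symmetry condition for genus zero free boundary minimal surfaces attaining the first eigenvalue of one}, arXiv:2409.14718.

\bibitem{We} R.~Weinstock, \emph{Inequalities for a classical eigenvalue problem}, J. Rational Mech. Anal. \textbf{3} (1954).

\bibitem{Yau} S.-T.~Yau, \emph{Problem section}, Seminar on Differential Geometry, Ann. of Math. Stud. \textbf{102}, Princeton University Press, 1982.

\end{thebibliography}

\end{document}
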